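\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Prill exceptional covers of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cover of a curve of genus $g \geq 2$ is Prill exceptional if each of its fibers moves in a pencil. We prove that such a cover has degree at least $g^2+1$. We show that the smallest possible degree is five, and we give equations for all Prill exceptional covers of that degree.
\end{abstract}

\maketitle

\section{Introduction}

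Let $f : X \ra C$ be a finite, possibly ramified, cover of degree $d \geq 2$ between connected smooth projective complex curves, and suppose that $C$ has genus $g \geq 2$. We put
$$ r(f) = h^0(X, \cO_X(f^*p)) - 1 \qquad \text{for general } p \in C. $$
Since $d$ is smaller than the genus of $X$, a general effective divisor of degree $d$ on $X$ does not move. In the late 1970s Prill asked whether one always has $r(f)=0$; see \cite{ACGH} Chapter VI, Exercise D. Following \cite{LL1} we call $f$ {\em Prill exceptional} if $r(f) \geq 1$. By semicontinuity every fiber of $f$ then moves in a pencil.

\bigskip

The answer is positive in several special cases, see e.g. \cite{ACGH} and \cite{BB}, but it is negative in general. Using a construction of Bogomolov and Tschinkel, Landesman and Litt \cite{LL1} found an \'etale Prill exceptional cover of degree $36$ over every curve of genus $2$. In the other direction, their rank estimate for bundles which are not generically generated by global sections (\cite{LL2} Proposition 6.3.6) shows that the monodromy representation of a Prill exceptional cover has an irreducible summand of dimension at least $g$. This gives $d \geq g+1$ in general, and $d \geq g^2+1$ if $f$ is Galois.

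\bigskip

The purpose of this paper is to find the first degree in which Prill's question has a negative answer, and to list the counterexamples of that degree. We begin with a quadratic bound which holds for all covers.

\begin{thm} \label{bound}
Let $f : X \ra C$ be a cover of degree $d$ with $r = r(f) \geq 1$. Then
$$ d \geq r\,g(g-1) + g + 1. $$
In particular Prill's question has a positive answer whenever $d \leq g^2$.
\end{thm}

For $t \in \PP^1$ with $t^5 \not= 1$ let $C_t$ be the curve of genus $2$ with equation
$$ y^2 = (x^5-1)(x-t), $$
where the factor $x-t$ is omitted if $t = \infty$. Let $f_t : X_t \ra C_t$ be the cover obtained by adjoining to the function field of $C_t$ a root $\nu$ of the equation
\begin{equation} \label{quintic}
\nu^5 + 5x\,\nu^4 + 64\,(x^5-1)^2 = 0.
\end{equation}
These covers account for the extremal case.

\begin{thm} \label{five}
With this notation:
\begin{enumerate}
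\item The cover $f_t$ is \'etale of degree $5$, and its monodromy group is the alternating group $\mathfrak{A}_5$.
\item The cover $f_t$ is Prill exceptional.
\item Every Prill exceptional cover of degree $5$ is isomorphic to $f_t$ for some $t$.
\end{enumerate}
\end{thm}

As in \cite{LL1}, we start from the fact that $f$ is Prill exceptional exactly when a certain evaluation map of global sections is not generically surjective. Our Proposition \ref{rank} is a variant of the rank estimate of \cite{LL2}. To go beyond a linear bound we use the multiplication of $f_*\cO_X$, together with the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}. The examples $f_t$ share two features with those of \cite{LL1}: they come from an elliptic curve by Abhyankar's lemma, and they rest on the vanishing of the trace of a quadratic differential. In \cite{LL1} this vanishing is deduced from Hodge theory, while here it is read off from equation \eqref{quintic}. We do not know whether Theorem \ref{bound} is sharp for any $g \geq 3$.

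\bigskip

Taken together, the two theorems determine the minimal degree.

\begin{cor} \label{minimal}
The minimal degree of a Prill exceptional cover is $5$. The curves admitting such a cover of degree $5$ have genus $2$, and they form an irreducible one-dimensional family in moduli.
\end{cor}

\bigskip

{\em Notations:} We write $K$ for the canonical bundle of $C$. For a vector bundle $E$ on $C$ we write $E_p$ for its stalk at $p$, $E|_p$ for its fiber at $p$ and $E_\eta$ for its generic fiber. The {\em polar part} of a section of $E(p)$ is its image in $E(p)|_p$. The function fields of $C$ and $X$ are $k$ and $L$, and $\Tr : L \ra k$ is the trace. We put
$$ A = f_*\cO_X = \cO_C \oplus F, \qquad F = \ker(\Tr : A \ra \cO_C), $$
so that $H^0(F) = 0$ and $r(f) = h^0(F(p))$ for general $p$. If $U$ and $V$ are $k$-subspaces of $L$, then $UV$ is the $k$-span of the products $uv$ with $u \in U$ and $v \in V$, and $U^i$ is the $i$-fold product of $U$ with itself.

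\bigskip

\section{Proof of Theorem \ref{bound}}

Throughout this section $r = r(f) \geq 1$.

\subsection{The evaluation map}

We first recall a standard property of the bundle $F$.

\begin{lem} \label{negative}
Every subsheaf $N \subset F$ satisfies $\deg N \leq 0$. If $\deg N = 0$, then $N$ is a direct summand of $F$.
\end{lem}

\begin{proof}
Let $\pi : C' \ra C$ be the Galois closure of $f$. The $d$ morphisms $C' \ra X$ over $C$ define an injection $\pi^*A \ra \cO_{C'}^{\oplus d}$. If $s = \rk N$, a suitable coordinate projection gives a map $\pi^*F \ra \cO_{C'}^{\oplus s}$ which is injective on $\pi^*N$. Hence $\deg N \leq 0$. If $\deg N = 0$, the map $\pi^*N \ra \cO_{C'}^{\oplus s}$ is an isomorphism and we get a retraction $\pi^*F \ra \pi^*N$. Its average under the Galois group descends to a retraction $F \ra N$.
\end{proof}

Consider the evaluation map
$$ ev : H^0(K \otimes F^*) \otimes \cO_C \lra K \otimes F^*, $$
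and let $M \subset F$ be the subbundle annihilated by its image. By Serre duality the transpose of $ev$ at a point $p$ is the coboundary map
$$ \partial_p : F(p)|_p \lra H^1(F). $$
Taking polar parts identifies $H^0(F(p))$ with $\ker \partial_p$. It follows that $\rk M = r$. By construction the restriction $H^0(K \otimes F^*) \ra H^0(K \otimes M^*)$ is zero. Dually,
\begin{equation} \label{zero}
H^1(M) \lra H^1(F) \quad \text{is the zero map.}
\end{equation}
Put $m = -\deg M \geq 0$. Since $h^0(M) = 0$, we have $h^1(M) = m + r(g-1) > 0$. So \eqref{zero} prevents $M$ from being a direct summand of $F$, and Lemma \ref{negative} gives $m \geq 1$.

\bigskip

For {\em every} point $p \in C$ the restriction of $\partial_p$ to $M(p)|_p$ factors through $H^1(M)$, hence vanishes by \eqref{zero}. Each element of $M(p)|_p$ is therefore the polar part of a unique section of $F(p)$. These sections form a subspace
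$$ \Phi_p \subset H^0(F(p)) \subset L $$
of dimension $r$ over $\CC$. Let $G \subset F/M$ be the subsheaf generated by $H^0(F/M)$ and let $S \subset F$ be its inverse image, so that we have an exact sequence
$$ 0 \lra M \lra S \lra G \lra 0. $$

\begin{prop} \label{rank}
The sheaves $G$ and $S$ have the following properties.
\begin{enumerate}
\item $h^0(G) = m + r(g-1)$.
\item The $k$-vector space $S_\eta$ is spanned by $M_\eta$ and the spaces $\Phi_p$, $p \in C$.
\item $\rk S \geq rg+1$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{zero} and the vanishing of $H^0(F)$, the coboundary map $H^0(F/M) \ra H^1(M)$ is an isomorphism. This gives (1).

The image of an element $\varphi \in \Phi_p$ in $(F/M)(p)$ has no pole, so it is a global section of $F/M$. Up to sign, its coboundary is the image of the polar part of $\varphi$ under the map $M(p)|_p \ra H^1(M)$. This last map is the transpose of the evaluation of $H^0(K \otimes M^*)$ at $p$, so as $p$ varies its images span $H^1(M)$. Hence the images of the spaces $\Phi_p$ span $H^0(F/M)$, which gives (2).

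Let $s = \rk G$. Since $G$ is globally generated, $s-1$ general sections span a trivial subbundle with quotient $\det G$. By Lemma \ref{negative} we have $0 \leq \deg G = \deg S + m \leq m$. A line bundle of degree $e \geq 0$ on $C$ has at most $\max(1,e)$ independent sections, and $m \geq 1$. Therefore
$$ m + r(g-1) = h^0(G) \leq s - 1 + h^0(\det G) \leq s - 1 + m. $$
We obtain $\rk S = r + s \geq rg+1$.
\end{proof}

\subsection{Traces of products}

We introduce the $k$-subspace
$$ W = k \oplus S_\eta \subset L. $$

\begin{prop} \label{traces}
We have $\Tr(\mu w) = 0$ for all $\mu \in M_\eta$ and all $w \in W^{g-1}$.
\end{prop}

\begin{proof}
By Proposition \ref{rank} (2) it is enough to prove the vanishing of the rational functions
$$ T = \Tr(\mu_1 \cdots \mu_j \, \psi_1 \cdots \psi_l), $$
where $j \geq 1$, $j + l \leq g$, $\mu_i \in M_\eta$ and $\psi_i \in \Phi_{q_i}$ for some points $q_i \in C$. Put $D = q_1 + \cdots + q_l$. Then $h^0(K(-D)) \geq g - l \geq j$. A general point $p$ is not an inflection point of $|K(-D)|$, so $h^0(K(-D-jp)) = h^0(K(-D)) - j$. By Riemann--Roch this means that
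\begin{equation} \label{nopole}
H^0(\cO_C(D + jp)) = H^0(\cO_C(D)).
\end{equation}
We may also assume that $p$ is not in the support of $D$ and that $\mu_i \in M_p$ for all $i$. Let $z$ be a local parameter at $p$, and let $\varphi_i \in \Phi_p$ be the element with the same polar part as $\mu_i/z$. The function
$$ T' = \Tr(\varphi_1 \cdots \varphi_j \, \psi_1 \cdots \psi_l) $$
belongs to $H^0(\cO_C(D+jp))$, so it is regular at $p$ by \eqref{nopole}. Since $z\varphi_i \equiv \mu_i$ modulo $zA_p$, we get $T(p) = (z^jT')(p) = 0$. This holds for general $p$, hence $T=0$.
\end{proof}

\subsection{The dimension of $W^{g-1}$}

The {\em stabilizer} of a non-zero $k$-subspace $U \subset L$ is the intermediate field $H(U) = \{ c \in L \ | \ cU \subset U \}$. We will use the following result.

\begin{thm}[\cite{HLX}] \label{kneser}
Let $L/k$ be a finite separable field extension and let $U,V \subset L$ be non-zero $k$-subspaces. Then
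$$ \dim_k UV \geq \dim_k U + \dim_k V - \dim_k H(UV). $$
\end{thm}

Put $H = H(W^{g-1})$ and $h = \dim_k H$. Since $1 \in W$, we have $H \subset W^{g-1}$.

\begin{lem} \label{disjoint}
We have $H \cap S_\eta = 0$.
\end{lem}

\begin{proof}
Let $\rho = \frac{1}{[L:H]} \Tr_{L/H}$. This is a $k$-linear projection of $L$ onto $H$. It preserves integrality and satisfies $\Tr \circ \rho = \Tr$, so it defines an endomorphism of the bundle $F$. If $\mu \in M_\eta$, then $\Tr(\mu H) = 0$ by Proposition \ref{traces}. Hence $\Tr_{H/k}(\rho(\mu)H) = 0$, and so $\rho(\mu) = 0$. If $\varphi \in \Phi_p$, it follows that $\rho(\varphi) \in H^0(F(p))$ has zero polar part, so that $\rho(\varphi) \in H^0(F) = 0$. By Proposition \ref{rank} (2) the map $\rho$ vanishes on $S_\eta$, whereas it is the identity on $H$.
\end{proof}

Let $V = HW$. This space contains $H$ and $S_\eta$, so Lemma \ref{disjoint} and Proposition \ref{rank} (3) give
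$$ \dim_k V - h \geq rg+1. $$
Moreover $V^{g-1} = HW^{g-1} = W^{g-1}$. For $1 \leq i \leq g-1$ we have $H \subset H(V^i) \subset H(V^{g-1}) = H$. Applying Theorem \ref{kneser} to the products $V^i = V^{i-1}V$ for $2 \leq i \leq g-1$, we find
$$ \dim_k W^{g-1} \geq h + (g-1)(\dim_k V - h) \geq 1 + (g-1)(rg+1). $$
On the other hand $M_\eta \not= 0$ and the trace form of $L$ is non-degenerate, so $W^{g-1} \not= L$ by Proposition \ref{traces}. Thus
$$ d \geq 2 + (g-1)(rg+1) = r\,g(g-1) + g + 1, $$
and Theorem \ref{bound} is proved.

\bigskip

\section{Proof of Theorem \ref{five}}

\subsection{The covers $f_t$}

Let $R(x,\nu)$ be the left-hand side of \eqref{quintic}, and let $x : Z \ra \PP^1$ be the degree $5$ cover given by the smooth projective model of the curve $R = 0$.

\begin{lem} \label{elliptic}
The curve $Z$ has the following properties.
\begin{enumerate}
\item The map $x$ is branched exactly over the five points $x^5 = 1$, with ramification indices $(2,2,1)$ over each of them.
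\item The curve $Z$ is connected of genus $1$, and the monodromy group of $x$ is $\mathfrak{A}_5$.
\item The function $\nu$ has simple zeros at the ten ramification points, double poles at the five points over $\infty$, and no other zeros or poles. In particular $dx/\nu$ is a non-zero holomorphic form on $Z$.
\item The trace of $\nu^{-2}$ to $\CC(x)$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
We have
$$ \frac{\partial R}{\partial \nu} = 5\nu^3(\nu+4x), \qquad R(x,0) = 64(x^5-1)^2, \qquad R(x,-4x) = 64(x^5+1)^2. $$
So branching can only occur over $\infty$ and over the points $x_0$ with $x_0^5 = \pm 1$. We examine these three cases.

\bigskip
\noindent
(a) If $x_0^5 = 1$, then $R(x_0,\nu) = \nu^4(\nu+5x_0)$. Near $(x_0,0)$ the curve $R=0$ consists of two smooth branches $\nu^2 = \pm \epsilon \, (x-x_0)$, where $\epsilon$ is a unit. On each branch $\nu$ is a local parameter and $x$ has ramification index $2$.

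\bigskip
\noindent
(b) If $x_0^5 = -1$, the only multiple root is $\nu = -4x_0$. Near this point we can write $R = 64(x^5+1)^2 + \epsilon \, (\nu+4x)^2$ with $\epsilon$ a unit. This is a node, and $x$ is a local parameter on both branches.

\bigskip
\noindent
(c) The function $\nu' = \nu/x^2$ satisfies $\nu'^5 + 5x^{-1}\nu'^4 + 64(1-x^{-5})^2 = 0$. At $x = \infty$ this equation has five distinct non-zero roots.

\bigskip

This proves (1). Since $\nu$ can vanish at a finite point only if $x^5=1$, it also proves (3).

Let $\zeta$ be a primitive fifth root of unity. The automorphism $(x,\nu) \mapsto (\zeta x, \zeta \nu)$ of $Z$ permutes the five points over $x=0$ transitively. All components of $Z$ thus have the same degree over $\PP^1$. As $5$ is prime and $x$ is ramified, $Z$ is connected, and its genus is $1$ by the Hurwitz formula. The monodromy group is a transitive subgroup of $\mathfrak{A}_5$ generated by five involutions with product $1$. The proper transitive subgroups of $\mathfrak{A}_5$ are cyclic of order $5$ or dihedral of order $10$, and neither contains five such involutions. This proves (2).

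Finally $\nu^{-1}$ is a root of the polynomial $64(x^5-1)^2T^5 + 5xT + 1$. The coefficients of $T^4$ and $T^3$ vanish, which gives (4).
\end{proof}

The degrees of $Z$ and $C_t$ over $\PP^1$ are coprime. Hence \eqref{quintic} is irreducible over the function field of $C_t$, and $X_t$ is the normalization of $C_t \times_{\PP^1} Z$. By Lemma \ref{elliptic} (1) and Abhyankar's lemma, $f_t$ is \'etale. Its monodromy group has index at most $2$ in $\mathfrak{A}_5$, so it equals $\mathfrak{A}_5$. This is part (1) of Theorem \ref{five}. Part (2) follows from the next proposition.

\begin{prop} \label{pencil}
Let $p = (x_0,y_0) \in C_t$ with $x_0 \not= \infty$ and $y_0 \not= 0$. Then there is a rational function on $X_t$ with polar divisor $f_t^*p$.
\end{prop}

\begin{proof}
The fiber of $Z$ over $x_0$ consists of five distinct points $z_1, \ldots, z_5$, at which $\nu$ is finite and non-zero. By Lemma \ref{elliptic} (4),
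$$ \sum_{i=1}^5 \mathrm{Res}_{z_i} \left( \frac{1}{\nu\,(x-x_0)} \cdot \frac{dx}{\nu} \right) = \sum_{i=1}^5 \nu(z_i)^{-2} = 0. $$
The form $dx/\nu$ spans the space of holomorphic forms on $Z$. By Serre duality there is therefore a rational function $e$ on $Z$ which is regular outside the points $z_i$ and has the same polar parts at these points as $1/(\nu\,(x-x_0))$. On $X_t$ we define
$$ \varphi = \frac{y}{\nu\,(x-x_0)} + y_0\, e. $$

The map $X_t \ra Z$ is unramified over the zeros of $\nu$, since both curves have ramification index $2$ over $\PP^1$ there. So the zeros of $\nu$ on $X_t$ are simple, and $y$ vanishes at each of them. Over $x = \infty$ the functions $y/x^3$ and $x^2/\nu$ are regular. Hence all poles of $\varphi$ lie over $x = x_0$, where $\varphi$ has the same polar parts as $(y+y_0)/(\nu\,(x-x_0))$. This function is regular over $(x_0,-y_0)$ and has a simple pole at each point over $p$.
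\end{proof}

\subsection{The trace form of an exceptional cover of degree five}

From now on $f : X \ra C$ is an arbitrary Prill exceptional cover of degree $5$. Theorem \ref{bound} forces $g=2$ and $r=1$. We keep the notation of section 2 and write $\langle s,s' \rangle = \Tr(ss')$ for the trace form on $A$. Put $\Lambda = M^{-1}$, a line bundle of degree $m$. The inclusion of the subbundle $M$ is a nowhere vanishing section
$$ \mu \in H^0(C, F \otimes \Lambda). $$
We also regard $\mu$ as a section of $f^*\Lambda$ on $X$, and we set $\tau_j = \Tr(\mu^j) \in H^0(\Lambda^j)$.

\begin{lem} \label{trivial}
The sheaf $S$ is the kernel of the map $\langle \mu, \cdot \rangle : F \ra \Lambda$. The bundle $G$ is trivial of rank $2$, the trace form induces an everywhere non-degenerate form on $G$, and $\deg \Lambda = 1$.
\end{lem}

\begin{proof}
Let $S'$ be the kernel of $\langle \mu, \cdot \rangle$. The trace form is generically non-degenerate on the rank $4$ bundle $F$, so $S'$ is a subbundle of rank $3$. We have $S \subset S'$ by Proposition \ref{traces} and $\rk S \geq 3$ by Proposition \ref{rank}. The trace form induces a generically non-degenerate form on $G' = S'/M$, whose discriminant is a non-zero section of $(\det G')^{-2}$. Hence $\deg G' \leq 0$. But $G \subset G'$ is a globally generated subsheaf of the same rank $2$. So $G = G'$ is trivial, and the discriminant has no zeros. Finally $2 = h^0(G) = m+1$ by Proposition \ref{rank} (1).
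\end{proof}

\begin{lem} \label{bring}
We have $\tau_1 = \tau_2 = \tau_3 = 0$.
\end{lem}

\begin{proof}
The first two equalities express the inclusions $M \subset F$ and $M \subset S$. Let $w \in C$ be a Weierstrass point and let $\varphi \in \Phi_w$ be non-zero. Then $\Tr(\varphi^3)$ lies in $H^0(\cO_C(3w)) = H^0(\cO_C(2w))$. The coefficient of its pole of order $3$ is a non-zero multiple of $\tau_3(w)$, so $\tau_3(w) = 0$. Thus $\tau_3$ has six zeros, while $\deg \Lambda^3 = 3$.
\end{proof}

By Newton's identities the characteristic equation of $\mu$ takes the form
\begin{equation} \label{charpoly}
\mu^5 + a\mu + b = 0, \qquad a \in H^0(\Lambda^4), \quad b \in H^0(\Lambda^5),
\end{equation}
and we have
\begin{equation} \label{newton}
\tau_4 = -4a, \qquad \tau_5 = -5b, \qquad \tau_6 = 0.
\end{equation}
Note that $b \not= 0$, because $-b$ is the norm of $\mu$. Since $\tau_2 = \tau_3 = 0$, the square $\mu^2$ is a section of $S \otimes \Lambda^2$. We choose an isomorphism $G \cong \cO_C^{\oplus 2}$ under which the quadratic form becomes $(c_1,c_2) \mapsto -4c_1c_2$. The image of $\mu^2$ in $G \otimes \Lambda^2$ is then a pair of sections $u,v \in H^0(\Lambda^2)$, and $\langle \mu^2, \mu^2 \rangle = \tau_4$ gives
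$$ a = uv. $$

\begin{lem} \label{basis}
We have $\Lambda^2 \cong K$, and the sections $u,v$ form a basis of $H^0(K)$.
\end{lem}

\begin{proof}
As $\deg \Lambda^2 = 2$, it is enough to show that $u$ and $v$ are linearly independent. If they are not, they both vanish on some effective divisor $q_1+q_2$. Let $q$ be a point of this divisor, of multiplicity $n \in \{1,2\}$. We choose a local parameter $z$ and a trivialization of $\Lambda$ at $q$. Then
$$ \mu^2 = c\mu + z^n s, \qquad c \in \cO_{C,q}, \quad s \in A_q. $$
If $c(q) \not= 0$, then $\mu/c$ defines a non-zero idempotent of the algebra $A|_q$. Its trace is a positive integer, contrary to $\tau_1 = 0$. So $z$ divides $c$.

If $n=2$, the relation $(\mu/z)^2 = (c/z)(\mu/z) + s$ shows that $\mu/z$ is integral over $A_q$. Since $A_q$ is integrally closed, we get $\mu \in zA_q$, which is impossible because $M$ is a subbundle. Hence $q_1 \not= q_2$, and at each of these points $\mu^2 \in zA_q$. Taking norms, we see that $z^5$ divides $b^2$. So $b$ vanishes to order at least $3$ at both $q_1$ and $q_2$. This contradicts $\deg \Lambda^5 = 5$.
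\end{proof}

\begin{lem} \label{etale}
The sections $a$ and $b$ have no common zero, and the trace form on $F$ is everywhere non-degenerate.
\end{lem}

\begin{proof}
Let $q \in C$. The radical of the trace form of $A|_q$ is an ideal containing all nilpotent elements. By Lemma \ref{basis} the sections $u$ and $v$ do not both vanish at $q$. So $\mu^2$ has non-zero image in $G|_q$, where the form is non-degenerate, and $\mu^2$ does not lie in the radical. Consequently $\mu$ does not lie in the radical either. In particular $\mu$ is not nilpotent in $A|_q$, so $a(q)$ and $b(q)$ are not both zero. It also follows that $\langle \mu, \cdot \rangle : F \ra \Lambda$ is surjective at $q$. Thus the trace form pairs $M$ perfectly with $F/S$, and it is non-degenerate on $S/M$.
\end{proof}

\subsection{The equation of the cover}

It remains to determine $b$, which we do by computing a square root of the discriminant of \eqref{charpoly}.

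\begin{prop} \label{square}
After replacing $(u,v)$ by $(\lambda u, \lambda^{-1}v)$ for a suitable $\lambda \in \CC^*$, we have
$$ 50\, b^2 = \alpha\,(u^5 - v^5) \qquad \text{with} \qquad \alpha^2 = \frac{256}{5}. $$
\end{prop}

\begin{proof}
Let $P \subset S$ be the inverse image of the isotropic line subbundle $0 \oplus \cO_C \subset G$. It is a totally isotropic subbundle of rank $2$ of $F$, so $F/P \cong P^*$ by Lemma \ref{etale}. We obtain an isomorphism $\det A \cong \cO_C$, given on each fiber by
\begin{equation} \label{orientation}
1 \wedge s_1 \wedge s_2 \wedge s_3 \wedge s_4 \longmapsto \langle s_1,s_3 \rangle \langle s_2,s_4 \rangle - \langle s_1,s_4 \rangle \langle s_2,s_3 \rangle
\end{equation}
for $s_1,s_2$ in $P$ and $s_3,s_4$ in $A$. The Gram determinant of $(1,s_1,s_2,s_3,s_4)$ is $5$ times the square of the right-hand side. By means of this isomorphism we view
$$ \delta = 1 \wedge \mu \wedge \mu^2 \wedge \mu^3 \wedge \mu^4 $$
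as a section of $\Lambda^{10} = K^5$. The Gram determinant of $(1,\mu, \ldots, \mu^4)$ is the discriminant of \eqref{charpoly}. Hence $5\delta^2 = 256\,a^5 + 3125\,b^4$, that is,
\begin{equation} \label{factor}
(\delta + 25b^2)(\delta - 25b^2) = \frac{256}{5}\, u^5v^5.
\end{equation}

Let $q$ be a zero of $u$. Then $\mu$ and $\mu^2$ both lie in $P|_q$. By \eqref{orientation} and \eqref{newton} we have
$$ \delta = \tau_4\tau_6 - \tau_5^2 = -25b^2 \qquad \text{at the point } q. $$
Moreover $b(q) \not= 0$ by Lemma \ref{etale}. So the second factor of \eqref{factor} does not vanish at any zero of $u$, and $u^5$ divides the first factor. Since $u^5$ and $\delta + 25b^2$ are both sections of $K^5$, we get
$$ \delta + 25b^2 = \alpha u^5, \qquad \delta - 25b^2 = \beta v^5, $$
with constants satisfying $\alpha\beta = 256/5$. A suitable choice of $\lambda$ makes $\alpha = \beta$ and leaves $a = uv$ unchanged. We then subtract the two equations.
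\end{proof}

By Lemma \ref{basis} the function $x = u/v$ defines the hyperelliptic map of $C$. By Proposition \ref{square} the sum of its fibers over the fifth roots of unity is twice the divisor of $b$. These five points are therefore branch points of $x$, and $C = C_t$, where $t$ is the sixth branch point. Now consider the rational function
$$ \nu = \frac{5b}{\mu\, v^2} $$
on $X$. Substituting $\mu = 5b/(\nu v^2)$ in \eqref{charpoly} and multiplying by $\nu^5/b$, we obtain
$$ \nu^5 + \frac{5a}{v^2}\,\nu^4 + \frac{3125\,b^4}{v^{10}} = 0. $$
We have $a/v^2 = x$, and Proposition \ref{square} gives $3125\,b^4 = 64\,(u^5-v^5)^2$. So $\nu$ satisfies equation \eqref{quintic}. As this equation is irreducible over the function field of $C_t$, we conclude that $L = k(\nu)$ and that $f$ is isomorphic to $f_t$. This establishes part (3) of Theorem \ref{five}.

\bigskip

\section{Proof of Corollary \ref{minimal}}

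By Theorem \ref{bound} a Prill exceptional cover has degree at least $g^2+1 \geq 5$. By Theorem \ref{five} the degree $5$ occurs, and it occurs exactly over the curves $C_t$. These are parametrized by an open subset of $\PP^1$. Given a set of six points of $\PP^1$, only finitely many projective transformations take five of them to the fifth roots of unity. So each isomorphism class of curves arises from at most finitely many values of $t$, and the family is one-dimensional in moduli.

\bigskip

\end{document}
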